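\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\lead}[1]{\medskip\noindent\textbf{#1}}

\title{Channel Capacity with Few Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A channel often accepts many more symbols than a transmitter can use. We study the problem of selecting $k$ inputs of a discrete memoryless channel so as to maximize capacity, and we determine how well it can be solved in polynomial time. The answer depends on one constant, $\kappa=\E[\Pi\ln\Pi]=0.5734\ldots$ nats, where $\Pi$ is Poisson with mean one. For every $\varepsilon>0$, a deterministic polynomial-time algorithm attains a fraction $1-(\kappa+\varepsilon)/\ln k$ of the optimum, and so loses at most $\kappa+\varepsilon$ nats. Losing at most $\kappa-\varepsilon$ nats is NP-hard. We obtain a polynomial-time approximation scheme, and show that its doubly exponential dependence on the accuracy is necessary under the Exponential Time Hypothesis. We also give an asymptotically tight bound on the value of an additional input. Finally, we extend the threshold to equiprobable signaling and to R\'enyi capacities, including the cutoff rate.
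\end{abstract}

\section{Introduction}

Communication systems rarely use every signal that the medium would accept. A modem works with a constellation of fixed size. A memory cell is programmed to a handful of charge levels. An experimenter prepares a short list of stimuli from a large catalogue. The designer of such a system has to decide which inputs to keep.

Shannon's formula for capacity leaves this decision out. It maximizes a concave function over all input distributions, and the maximum is easy to compute. Once the distribution may use only $k$ inputs, the feasible set is a union of faces of the simplex, and there are exponentially many faces to compare.

The resulting problem is known as \emph{input symbol selection}. \citet{MIN08} posed it for equiprobable inputs and reported that they could not find an efficient algorithm. \citet{EBWGW24}, who describe the problem as long-standing, showed that capacity is not submodular in the set of inputs, so the usual analysis of greedy selection does not apply. Several questions have remained open. How much capacity can one input be worth? Can an efficient algorithm come close to the best selection on every channel? If so, how close?

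This paper answers these questions. To our knowledge, it gives the first polynomial-time algorithm for the problem with a worst-case approximation guarantee, and the first hardness of approximation result. The two bounds match.

\lead{Value of an additional input.}
Write $C_k$ for the best capacity with $k$ inputs. We first show that $C_k/(\ln k-1)$ is nonincreasing for $k\ge3$. The bound is asymptotically attained by a noiseless channel. It implies that giving up a small fraction of the inputs is cheap on every channel, and our algorithm uses this slack.

\lead{Selection by sampling.}
Our main result is an algorithm that attains $(1-(\kappa+\varepsilon)/\ln k)\,C_k$, where $\kappa=0.5734\ldots$ nats, or $0.8272\ldots$ bits. The algorithm groups inputs into small weighted bundles and considers drawing bundles independently from a lottery. The expected mutual information of the sample turns out to be concave in the lottery, so the best lottery can be found efficiently. Sampling does lose information, because some bundles are drawn twice and others are missed. We show that this loss is asymptotically largest for a noiseless channel, where it equals $\kappa$.

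\lead{Limits of efficient selection.}
The loss from sampling cannot be avoided by another method. It is NP-hard to distinguish channels with $C_k=\ln k$ from channels with $C_k\le\ln k-\kappa+\varepsilon$. Thus the smallest additive error achievable in polynomial time is exactly $\kappa$, in the sense of an infimum, unless $\mathrm P=\mathrm{NP}$. The relative error vanishes as $k$ grows, which yields an approximation scheme.

\lead{Extensions.}
The same threshold holds when $k$ distinct inputs must be used with equal probabilities. For the R\'enyi capacity of order $\alpha\ge1/2$, we find the corresponding threshold $\kappa_\alpha$. For the cutoff rate it is one bit.

\lead{Relationship to the literature.}
Earlier work on input selection is largely numerical. \citet{MIN08} replace mutual information with the symbol error rate or the cutoff rate, and \citet{SZ11} develop numerical methods for capacity. The closest paper is \citet{EBWGW24}. They bound the capacity lost by a given selection in terms of $\chi^2$ distances between rows of the channel, and use the bound to guide a clustering heuristic. Their bound depends on the channel and does not compare the heuristic with the best selection of the same size.

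\citet{BF18} choose $k$ codewords to maximize the probability of correct decoding. That objective is monotone and submodular, and its optimal approximation ratio is $1-1/e$. Poisson constants also govern multi-coverage and concave coverage problems \citep{DMMS20,BFF21,BFGG22}. Those results concern nondecreasing functions of unweighted counts. Here the weights are part of the solution, the utility of an output is not monotone in its probability, and the optimum may be a tiny difference of two large entropies.

We borrow several techniques. Optimizing the expected value of a rounding scheme, when that value is concave, is the convex rounding method of \citet{DRY11}. Our bundles extend the alias tables of \citet{Walker77}. The reduction uses the partition gadgets of \citet{Feige98}, as do the coverage papers above. The new steps are the sharp bound on the information lost by sampling, the use of bundles to handle free weights, and a soundness analysis that covers all weights at once.

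\section{The Model}

\textbf{Primitives.}
A channel $W$ has a finite input alphabet $\X$ of size $N$ and a finite output alphabet $\Y$. Input $x$ produces the output distribution $W_x$. An input distribution $p\in\Delta(\X)$ produces $pW=\sum_xp_xW_x$, and its mutual information is
\[
I(p)=\sum_x p_x\,D(W_x\|pW),
\]
where $D$ is the Kullback--Leibler divergence. Logarithms are natural. The function $I$ is concave and nonnegative.

\lead{Few inputs.}
Let $2\le k\le N$. A distribution is \emph{$k$-sparse} if its support has at most $k$ elements. The problem is to find a $k$-sparse $p$ whose value is close to
\[
C_k:=\max\{I(p): p\text{ is $k$-sparse}\}.
\]
The support of $p$ is the selected set, and the capacity of that set is at least $I(p)$. Note that $C_k\le\ln k$ and that $C_N$ is the capacity of $W$.

\lead{Computation.}
An instance consists of $k$ and the full rational matrix $W$. Its encoding length is $L\ge N|\Y|$. All our algorithms are deterministic. We assume that the rows of $W$ are not all equal, since otherwise every selection has value zero.

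\lead{Three identities.}
Let $\varphi(z):=z\ln z-z+1$ for $z\ge0$. Then $D(P\|Q)=\sum_yQ(y)\varphi(P(y)/Q(y))$ whenever the divergence is finite, and
\begin{align}
I(p)&=\sum_xp_xD(W_x\|Q)-D(pW\|Q),\label{eq:golden}\\
I(p)&=\sum_y\Bigl[\sum_xp_x\varphi(W_x(y))-\varphi(pW(y))\Bigr].\label{eq:jensen}
\end{align}
In \eqref{eq:golden}, $Q$ is any distribution whose support contains that of $pW$. We also use
\begin{equation}\label{eq:laplace}
\varphi(z)=\int_0^\infty\bigl[e^{-tz}-e^{-t}+te^{-t}(z-1)\bigr]\frac{dt}{t^2}.
\end{equation}
Both sides vanish to first order at $z=1$ and have second derivative $1/z$. The integrand is nonnegative. Consequently, if $Z,Z'\ge0$ have the same mean and $\E e^{-tZ}\le\E e^{-tZ'}$ for all $t>0$, then $\E\varphi(Z)\le\E\varphi(Z')$.

\lead{The Poisson constant.}
Let $\Pi$ be a Poisson variable with mean one, so that $\E e^{-t\Pi}=\exp(-(1-e^{-t}))$. Define
\[
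\kappa:=\E\varphi(\Pi)=\E[\Pi\ln\Pi]=\frac1e\sum_{j\ge2}\frac{\ln j}{(j-1)!}=0.5734\ldots
\]

\section{Value of an Additional Input}

We begin with a comparison that will be used twice. It bounds a function by a multiple of $\varphi$ using only its value at the right endpoint.

\begin{lemma}\label{lem:ratio}
Let $M>1$, and let $f$ be continuous on $[0,M]$ and twice continuously differentiable on $(0,M)$. Suppose that $f(1)=f'(1)=0$ and that $zf''(z)$ is nondecreasing. Then
\[
f(z)\le\frac{f(M)}{\varphi(M)}\,\varphi(z)\qquad\text{for all }z\in[0,M].
\]
\end{lemma}

In our applications $z$ is a likelihood ratio, and $z=M$ means that the output identifies the input. The lemma says that such outputs are the worst case.

\begin{proposition}\label{prop:value}
For every channel and every $2\le k<N$,
\[
C_{k+1}-C_k\le\frac{C_{k+1}}{\varphi(k+1)}.
\]
Consequently $C_k/(\ln k-1)$ is nonincreasing for $k\ge3$. In particular, $C_k\ge\frac{\ln k-1}{\ln N-1}\,C_N$.
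\end{proposition}

The proof deletes the least likely input from an optimal distribution and rescales the others. The first-order effect of this change is zero by optimality, and Lemma~\ref{lem:ratio} controls the remainder.

A noiseless channel has $C_k=\ln k$, so both bounds are tight up to a factor $1+O(1/\ln k)$. For the algorithm, the useful consequence is that reducing the budget from $k$ to $(1-\delta)k$ costs about a fraction $\delta/\ln k$ of the value.

\section{Selection by Sampling}

Our main result is the following.

\begin{theorem}\label{thm:alg}
For every $\varepsilon>0$ there is a polynomial-time algorithm that, given $W$ and $k$, returns a $k$-sparse distribution $p$ with
\[
I(p)\ \ge\ \Bigl(1-\frac{\kappa+\varepsilon}{\ln k}\Bigr)C_k\ \ge\ C_k-\kappa-\varepsilon .
\]
\end{theorem}

The relative bound is stronger than the additive one. It remains informative when $C_k$ is much less than one bit. The proof has three parts.

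\lead{Bundles.}
Sampling produces equal weights, while an optimal distribution may have very unequal ones. We reconcile the two by sampling small distributions. For integers $K\ge B\ge1$, let $\B(B,K)$ be the set of $B$-sparse distributions on $\X$ whose entries are multiples of $1/K$. We call them \emph{bundles}. There are at most $(N(K+1))^B$ of them.

\begin{lemma}\label{lem:bundle}
Let $K\ge B\ge2$ and $m\ge1$. Every $(m(B-1)+1)$-sparse distribution $p$ is the average of $m$ distributions that are $B$-sparse. Moreover, there are $b_1,\dots,b_m\in\B(B,K)$ whose average $p'$ satisfies $p'\ge(1-B/K)p$ coordinatewise, and hence $I(p')\ge(1-B/K)I(p)$.
\end{lemma}

An average of $m$ bundles uses at most $mB$ inputs, and it can represent any distribution on $m(B-1)+1$ inputs. The overhead is a fraction of about $1/B$, which Proposition~\ref{prop:value} makes affordable.

\lead{The cost of sampling.}
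Suppose that we resample $m$ given bundles with replacement. The next result bounds the information that this destroys.

\begin{lemma}\label{lem:boot}
Let $m\ge3$, let $b_1,\dots,b_m\in\Delta(\X)$, and let $p$ be their average. Let $\hat p$ be the average of $m$ independent uniform draws from this list. Then
\[
\E I(\hat p)\ \ge\ \Bigl(1-\frac{\kappa}{\ln m-1}\Bigr)I(p).
\]
\end{lemma}

To see where $\kappa$ comes from, take a noiseless channel and let the $b_i$ be distinct inputs. Each is drawn a binomial number $n$ of times, with mean one. Then $I(p)=\ln m$ and $\E I(\hat p)=\ln m-\E[n\ln n]$, and $n$ converges in distribution to $\Pi$. The constant in the lemma therefore cannot be reduced.

\lead{A concave program.}
Fix $\B=\B(B,K)$ and $m$ with $mB\le k$. For a lottery $\zeta\in\Delta(\B)$, define
\[
F(\zeta):=\E\,I\Bigl(\frac{\hat b_1+\dots+\hat b_m}{m}\Bigr),\qquad \hat b_1,\dots,\hat b_m\text{ independent with law }\zeta .
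\]
Every realization is $k$-sparse. The sparsity constraint has thus been absorbed into the objective, and the new feasible set is a simplex.

\begin{lemma}\label{lem:solve}
The function $F$ is concave on $\Delta(\B)$. Given a rational $\theta\in(0,1)$, one can find bundles $b_1,\dots,b_m\in\B$ whose average $p$ satisfies
\[
I(p)\ge\max_\zeta F(\zeta)-6\theta C_k,
\]
in time polynomial in $L$, $|\B|$, $1/\theta$ and the length of $\theta$.
\end{lemma}

Concavity follows from \eqref{eq:laplace}. The Laplace transform of a sum of $m$ independent draws is the $m$th power of a linear function of $\zeta$, which is convex. The same formula lets us evaluate $F$ without sampling.

\lead{The algorithm.}
Fix $B\ge2$, and set $m=\lfloor k/B\rfloor$, $K=kB$ and $\theta=1/k$.
\begin{enumerate}
\item List the bundles in $\B(B,K)$.
\item Approximately maximize $F$ over lotteries on these bundles.
\item Fix the $m$ draws one at a time by the method of conditional expectations, and return their average.
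\end{enumerate}

\begin{proposition}\label{prop:explicit}
Suppose that $m\ge5$, and let $k'=m(B-1)+1$. The algorithm runs in time $L^{O(B)}$ and returns a $k$-sparse $p$ with
\[
I(p)\ge\Bigl(1-\frac{\kappa}{\ln m-1}-\frac{\ln(k/k')}{\ln k-1}-\frac7k\Bigr)C_k .
\]
\end{proposition}

The three losses come from sampling, bundling and finite precision. Theorem~\ref{thm:alg} follows by taking $B$ large and searching exhaustively when $k$ is bounded.

\section{Limits of Efficient Selection}

\subsection{A Matching Lower Bound}

\begin{theorem}\label{thm:hard}
For every $\varepsilon>0$, it is NP-hard to distinguish instances with $C_k=\ln k$ from instances with $C_k\le\ln k-\kappa+\varepsilon$. Hence, unless $\mathrm P=\mathrm{NP}$, neither bound in Theorem~\ref{thm:alg} can be achieved with $\kappa-\varepsilon$ in place of $\kappa+\varepsilon$.
\end{theorem}

\lead{Covering channels.}
The hard instances have a simple form. Let $\mu$ be the uniform distribution on $\Y$. Each input $x$ has a set $S_x\subseteq\Y$ with $\mu(S_x)=1/k$, and $W_x$ is uniform on $S_x$. Given $p$, define the \emph{load} of an output by
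\[
Z_p(y):=k\sum_{x:\,y\in S_x}p_x .
\]
It has mean one under $\mu$. Applying \eqref{eq:golden} with $Q=\mu$ gives
\begin{equation}\label{eq:load}
I(p)=\ln k-\E_\mu\varphi(Z_p).
\end{equation}
A selection is good when it spreads the load evenly. The next lemma says that a perfectly even load is hard to tell apart from one that is, at best, Poisson.

\begin{lemma}\label{lem:gap}
For every $\eta>0$, it is NP-hard to distinguish the following two cases for a covering channel.
\begin{enumerate}
\item[(a)] Some $k$ of the sets $S_x$ partition $\Y$.
\item[(b)] For every $k$-sparse $p$ and every $t>0$, we have $\E_\mu e^{-tZ_p}\ge\E e^{-t\Pi}-\eta$.
\end{enumerate}
\end{lemma}

Case (b) must hold for all weights, including those that concentrate on a few sets. Working with Laplace transforms handles this in one step, because $1-e^{-tw}$ is concave in the weight $w$.

\lead{Approximation schemes.}
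The threshold $\kappa$ is additive, so its relative size shrinks as $k$ grows. This also determines the cost of a small relative error. Recall the Exponential Time Hypothesis of \citet{IP01}, which implies that 3SAT on $n$ variables cannot be solved in time $2^{o(n)}$.

\begin{corollary}\label{cor:ptas}
A $k$-sparse $p$ with $I(p)\ge(1-\varepsilon)C_k$ can be found in time $L^{2^{O(1/\varepsilon)}}$. Under the Exponential Time Hypothesis, it cannot be found in time $L^{2^{o(1/\varepsilon)}}$. Unless $\mathrm P=\mathrm{NP}$, it cannot be found in time polynomial in $L$ and $1/\varepsilon$.
\end{corollary}

\subsection{Extensions}\label{sec:ext}

The threshold survives a restriction on the weights, and it has a counterpart for other measures of information. The proofs are in Appendix~\ref{app:ext}.

\lead{Equiprobable signaling.}
In the formulation of \citet{MIN08}, exactly $k$ distinct inputs are used, each with probability $1/k$. Let $u_S$ be the uniform distribution on $S$, and let $U_k:=\max_{|S|=k}I(u_S)$.

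\begin{proposition}\label{prop:uniform}
For every $\varepsilon>0$, a set $S$ of size $k$ with $I(u_S)\ge(1-(\kappa+\varepsilon)/\ln k)\,U_k$ can be found in polynomial time. It is NP-hard to distinguish $U_k=\ln k$ from $U_k\le\ln k-\kappa+\varepsilon$.
\end{proposition}

Bundles are unnecessary here. The difficulty is that the sample may not contain repetitions, and we meet it by rounding with a suitable design for sampling without replacement.

\lead{R\'enyi capacities.}
Fix a rational $\alpha\ge1/2$ with $\alpha\ne1$, and let $r=1/\alpha$. The information of order $\alpha$ \citep{Sibson69} is
\[
I_\alpha(p):=\frac{\ln G(p)}{1-r},\qquad G(p):=\sum_y\Bigl(\sum_xp_xW_x(y)^\alpha\Bigr)^{r}.
\]
Gallager's function $E_0(\rho,p)$ equals $\rho I_\alpha(p)$ at $\rho=r-1$, so these quantities determine random coding exponents \citep{Gallager68}. Let $C_{k,\alpha}$ be the maximum of $I_\alpha$ over $k$-sparse distributions, and let
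\[
\kappa_\alpha:=\frac{\ln\E[\Pi^{r}]}{r-1}.
\]

\begin{proposition}\label{prop:renyi}
For every $\varepsilon>0$, a $k$-sparse $p$ with $I_\alpha(p)\ge C_{k,\alpha}-\kappa_\alpha-\varepsilon$ can be found in polynomial time. It is NP-hard to distinguish $C_{k,\alpha}=\ln k$ from $C_{k,\alpha}\le\ln k-\kappa_\alpha+\varepsilon$.
\end{proposition}

The cutoff rate is the case $\alpha=1/2$, where $\kappa_\alpha=\ln2$. As $\alpha\to1$, the threshold tends to $\kappa$. As $\alpha\to\infty$, it tends to $-\ln(1-1/e)$, the logarithmic form of the ratio found by \citet{BF18}.

\section{Conclusion}

Input symbol selection has a sharp approximation threshold. An efficient algorithm can come within any amount above $0.8272\ldots$ bits of the best selection, and within a proportionally smaller amount when the optimum is below $\ln k$. A smaller additive error is NP-hard to guarantee. Both sides reflect the same Poisson fluctuation in the number of selected inputs that reach an output.

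Our running times are polynomial but large, and we make no claim of practical speed. Two questions remain. We do not know whether $C_k/\ln k$ is always nonincreasing, which would make Proposition~\ref{prop:value} exact. We also do not know whether Theorem~\ref{thm:alg} holds for channels with quantum outputs, where the Laplace transform of a sum no longer factors.

\appendix

\section{Proofs}

\subsection{Value of an Additional Input}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:ratio}}]
Let $c=f(M)/\varphi(M)$ and $h=f-c\varphi$. Then $h(1)=h'(1)=h(M)=0$, and $zh''(z)=zf''(z)-c$ is nondecreasing. If $h''(1)>0$, then $h''>0$ on $[1,M)$ and $h(M)>0$, a contradiction. Hence $z_0:=\sup\{z\in(0,M):h''(z)\le0\}$ is at least $1$.

On $[0,z_0]$ the function $h$ is concave, so it lies below its tangent at $1$, which is zero. On $[z_0,M]$ it is convex and nonpositive at both ends. Thus $h\le0$.
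\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:value}}]
Let $p$ attain $C_{k+1}$. If $p$ is $k$-sparse, there is nothing to prove. Otherwise its support $S$ has $k+1$ elements, and $p$ is an interior maximizer of $I$ on $\Delta(S)$. With $q=pW$, the first-order conditions give $D(W_x\|q)=C_{k+1}$ for every $x\in S$. By \eqref{eq:golden},
\[
I(p')=C_{k+1}-D(p'W\|q)\qquad\text{for all }p'\in\Delta(S).
\]
Choose $x\in S$ with $a:=p_x\le1/(k+1)$, and let $p'$ be $p$ conditioned on $S\setminus\{x\}$. On the support of $q$, put $g(y)=W_x(y)/q(y)\in[0,1/a]$. Then
\[
D(p'W\|q)=\sum_yq(y)f(g(y)),\qquad f(z):=\varphi\Bigl(\frac{1-az}{1-a}\Bigr).
\]
We have $f(1)=f'(1)=0$ and $f(1/a)=1$. Also $zf''(z)=a^2z/((1-a)(1-az))$ is increasing. Lemma~\ref{lem:ratio} gives
\[
D(p'W\|q)\le\frac{D(W_x\|q)}{\varphi(1/a)}\le\frac{C_{k+1}}{\varphi(k+1)}.
\]
Since $p'$ is $k$-sparse, the first claim follows.

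For $j\ge4$ we have $\varphi(j)\ge j(\ln j-1)$ and $1/j\le\ln j-\ln(j-1)$. Therefore
\[
C_{j-1}\ge\Bigl(1-\frac1{j(\ln j-1)}\Bigr)C_j\ge\frac{\ln(j-1)-1}{\ln j-1}\,C_j .
\]
This proves monotonicity, and the last claim for $k\ge3$. For $k=2$ the last claim is trivial, since its right side is nonpositive.
\end{proof}

\subsection{Selection by Sampling}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:bundle}}]
Put $n=m(B-1)+1$. Multiply $p$ by $m$ and add dummy zero entries, obtaining masses $w_1\le\dots\le w_n$ with total $m$. We split them into $m$ parts of total one, each drawing on at most $B$ entries. The case $m=1$ is immediate.

Let $m\ge2$. The smallest $B-1$ masses sum to at most $(B-1)m/n<1$. The largest $B$ sum to at least $Bm/n\ge1$. Let $i$ be the least index with $w_i+\dots+w_{i+B-1}\ge1$. Then $w_i+\dots+w_{i+B-2}<1$. For $i=1$ this is the first observation, and for $i>1$ it follows from the minimality of $i$. Form one part from all of these $B-1$ masses and a portion of $w_{i+B-1}$. What remains has total $m-1$ and at most $(m-1)(B-1)+1$ entries, so induction applies.

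Now let $b$ be one of the parts. The numbers $\lceil(K-B)b_x\rceil/K$ sum to at most one. Add the shortfall to one entry in the support of $b$. The result is a bundle that dominates $(1-B/K)b$. Averaging, we get $p'\ge(1-B/K)p$. Thus $p'$ is a mixture that gives weight $1-B/K$ to $p$, and the bound on $I(p')$ follows because $I$ is concave and nonnegative.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:boot}}]
\textbf{Step 1: reduction to one output.}
Let $q=pW$. Since $\E\hat p=p$, identity \eqref{eq:golden} gives
\[
\E I(\hat p)=I(p)-\E D(\hat pW\|q).
\]
Convexity of divergence gives $I(p)\ge\frac1m\sum_iD(b_iW\|q)$.

Fix $y$ with $q(y)>0$, and let $g_i=b_iW(y)/q(y)$. These numbers lie in $[0,m]$ and average to one. If $b_i$ is drawn $n_i$ times, then $\hat pW(y)/q(y)$ equals $Z:=\frac1m\sum_in_ig_i$. It suffices to prove
\begin{equation}\label{eq:pointwise}
\E\varphi(Z)\le\frac{\kappa}{\ln m-1}\cdot\frac1m\sum_i\varphi(g_i),
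\end{equation}
since we can then multiply by $q(y)$ and sum over $y$.

\medskip\noindent\textbf{Step 2: a separable bound.}
Given $n_i$, the other draws are uniform on the other $m-1$ indices. Hence
\[
\E[Z\mid n_i]=\frac1m\Bigl(n_ig_i+(m-n_i)\frac{m-g_i}{m-1}\Bigr)=1+(g_i-1)\frac{n_i-1}{m-1}.
\]
Let $n$ be binomial with parameters $m$ and $1/m$, and put $\tau=(n-1)/(m-1)$. Below, terms with $n=0$ are zero, so we may take $\tau\in[0,1]$. Using $\E Z=1$ and Jensen's inequality,
\[
\E\varphi(Z)=\frac1m\sum_{i:\,g_i>0}g_i\,\E[n_i\ln Z]\le\frac1m\sum_{i:\,g_i>0}g_i\,\E\bigl[n\ln(1+(g_i-1)\tau)\bigr].
\]
Since $\sum_i(g_i-1)=0$, the right side equals $\frac1m\sum_if(g_i)$, where
\[
f(z):=\E\Bigl[n\bigl\{z\ln(1+(z-1)\tau)-(z-1)\tau\bigr\}\Bigr]
\]
is extended continuously to $z=0$.

\medskip\noindent\textbf{Step 3: comparison with $\varphi$.}
We have $f(1)=f'(1)=0$ and
\[
zf''(z)=\E[n(2s-s^2)],\qquad s:=\frac{z\tau}{1-\tau+z\tau}.
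\]
The quantity $s$ lies in $[0,1]$ and is nondecreasing in $z$. So $zf''(z)$ is nondecreasing, and Lemma~\ref{lem:ratio} applies with $M=m$.

Because $1+(m-1)\tau=n$, we have $f(m)\le m\E[n\ln n]=m\E\varphi(n)$. Moreover,
\[
\E e^{-tn}=\Bigl(1-\frac{1-e^{-t}}m\Bigr)^m\le\E e^{-t\Pi},
\]
so $\E\varphi(n)\le\kappa$ by \eqref{eq:laplace}. Finally, $\varphi(m)\ge m(\ln m-1)$. Thus $f\le\kappa\varphi/(\ln m-1)$ on $[0,m]$, which proves \eqref{eq:pointwise}.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:solve}}]
Write $\hat p$ for the average of the $m$ draws.

\medskip\noindent\textbf{Step 1: concavity.}
The mean $\E\hat p$ is linear in $\zeta$. For each $y$ and $t>0$,
\begin{equation}\label{eq:transform}
\E e^{-t\,\hat pW(y)}=\Bigl(\sum_{b\in\B}\zeta_b\,e^{-t\,bW(y)/m}\Bigr)^m
\end{equation}
is convex in $\zeta$. By \eqref{eq:laplace}, $\E\varphi(\hat pW(y))$ is convex in $\zeta$. By \eqref{eq:jensen}, $F$ is concave.

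\medskip\noindent\textbf{Step 2: evaluation.}
Consider any random $k$-sparse $\hat p$ whose mean and transforms $\E e^{-t\,\hat pW(y)}$ can be computed in time polynomial in the data, the length of the rational $t$, and the number of bits requested. By \eqref{eq:transform}, this includes our sample, also when some draws are fixed. We claim that $\E I(\hat p)$ can be computed within $3\delta C_k$, for $\delta\in(0,1)$, in time that is also polynomial in $1/\delta$. We use a simple exponential sum for $1/z$; see \citet{BM10} for much finer ones.

Let $c_0=\frac18\max_{x,x'}\|W_x-W_{x'}\|_1^2$. Then $2^{-O(L)}\le c_0\le\frac12$. Pinsker's inequality, applied to the uniform distribution on two inputs, gives $c_0\le C_k$. Put $t_j=(1+\delta)^j$, and let $J$ be the least integer with $T:=t_J\ge|\Y|/(\delta c_0)$. This $J$ is polynomial in $L$ and $1/\delta$. Define
\[
\Phi(z):=\sum_{j=-J}^{J-1}\frac{\delta}{t_j}e^{-t_jz},\qquad \chi(z):=\int_T^\infty e^{-tz}\frac{dt}{t^2}\in[0,1/T].
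\]
Then $\Phi''(z)=\sum_j(t_{j+1}-t_j)e^{-t_jz}$. Compare each term with the integral of $e^{-tz}$ over $[t_j,t_{j+1}]$ and over $[t_{j-1},t_j]$. For $0<z\le1$ this gives
\[
\frac{1-\delta}{z}-\chi''(z)\ \le\ \frac1z-\frac1T-\chi''(z)\ \le\ \Phi''(z)\ \le\ \frac{1+\delta}z .
\]
So $(1+\delta)\varphi-\Phi$ and $\Phi+\chi-(1-\delta)\varphi$ are convex on $[0,1]$.

Let $I_\Phi$ be the right side of \eqref{eq:jensen} with $\Phi$ in place of $\varphi$. That expression is linear in the function used, and it is nonnegative for convex functions. Hence
\[
(1-\delta)I(p)-|\Y|/T\le I_\Phi(p)\le(1+\delta)I(p).
\]
For $k$-sparse $p$ we get $|I_\Phi(p)-I(p)|\le2\delta C_k$. Finally, $\E I_\Phi(\hat p)$ is a sum of polynomially many computable terms, with coefficients at most $T$. It can be evaluated within $\delta c_0$, which proves the claim.

\medskip\noindent\textbf{Step 3: optimization.}
We use the method of \citet{FW56}. For later use, let $P\subseteq\Delta(\B)$ be any polytope that contains the uniform lottery and over which linear functions can be maximized in polynomial time. Let $F^*=\max_PF$, and start from the uniform lottery.

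View $F$ as a homogeneous polynomial of degree $m$. Its partial derivatives are $\partial_bF(\zeta)=m\,\E[I(\hat p)\mid\hat b_1=b]$, with the first draw set to $b$. By Step 2 we can estimate each within $\theta C_k$. Let $v$ be a vertex of $P$ that maximizes the estimated linear function. By concavity,
\[
\langle\nabla F(\zeta),v-\zeta\rangle\ge F^*-F(\zeta)-2\theta C_k .
\]
Along the segment from $\zeta$ to $v$, the second derivative of $F$ is $m(m-1)$ times a second difference of expectations that lie in $[0,C_k]$. It is therefore at least $-2m^2C_k$. Set $\gamma=\theta/m^2$ and $\zeta'=(1-\gamma)\zeta+\gamma v$. Then
\[
F^*-F(\zeta')\le(1-\gamma)\bigl(F^*-F(\zeta)\bigr)+3\gamma\theta C_k .
\]
The initial gap is at most $C_k$. After $\lceil\gamma^{-1}\ln(1/\theta)\rceil$ iterations, it is at most $4\theta C_k$. The length of $\zeta$ grows by a polynomial amount in each iteration.

\medskip\noindent\textbf{Step 4: rounding.}
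Take $P=\Delta(\B)$ and the final $\zeta$. Fix the draws in order. At each stage, estimate the conditional expectation of $I(\hat p)$ within $\theta C_k/m$ for every value of the next draw, and keep the largest estimate. Some value does at least as well as the current expectation, so each stage loses at most $2\theta C_k/m$. The total loss from Steps 3 and 4 is at most $6\theta C_k$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:explicit}}]
We have $6\le k'\le k$. By Proposition~\ref{prop:value},
\[
C_{k'}\ge\Bigl(1-\frac{\ln(k/k')}{\ln k-1}\Bigr)C_k .
\]
Apply Lemma~\ref{lem:bundle} to a distribution that attains $C_{k'}$. It gives $m$ bundles whose average has value at least $(1-1/k)C_{k'}$. Let $\zeta$ be the uniform lottery on this list. By Lemma~\ref{lem:boot},
\[
F(\zeta)\ge\Bigl(1-\frac\kappa{\ln m-1}\Bigr)\Bigl(1-\frac1k\Bigr)\Bigl(1-\frac{\ln(k/k')}{\ln k-1}\Bigr)C_k .
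\]
All three factors lie in $[0,1]$ because $m\ge5$. Lemma~\ref{lem:solve} loses a further $6C_k/k$, and the bound follows. The running time is $L^{O(B)}$ because $|\B|\le(N(kB+1))^B$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:alg}}]
Choose $B$ with $\ln(B/(B-1))<\varepsilon/2$. As $k\to\infty$, we have $k/k'\to B/(B-1)$ and $\ln m=\ln k-O(1)$. The relative loss in Proposition~\ref{prop:explicit} is therefore
\[
\frac{\kappa+\ln(B/(B-1))+o(1)}{\ln k}.
\]
This is at most $(\kappa+\varepsilon)/\ln k$ for all $k\ge k_0(\varepsilon)$.

For $k<k_0$, apply Lemmas~\ref{lem:bundle} and~\ref{lem:solve} with $m=1$, $B=k$ and $K=\lceil k/\theta\rceil$. This amounts to exhaustive search on a grid. It returns a value of at least $(1-7\theta)C_k$ in time $(L/\theta)^{O(k)}$, and we take $7\theta\le\kappa/\ln k_0$. The additive bound follows from $C_k\le\ln k$.
\end{proof}

\subsection{Limits of Efficient Selection}

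We reduce from Label Cover. An instance is a biregular bipartite graph with sides $V$ and $U$, together with a map $\pi_{vu}:A\to\Sigma$ for every edge. A labeling assigns $a_v\in A$ to each $v\in V$ and $\sigma_u\in\Sigma$ to each $u\in U$. It satisfies the edge $vu$ if $\pi_{vu}(a_v)=\sigma_u$. We use the following consequence of the PCP and parallel repetition theorems \citep{ALMSS98,Raz98}, in the regular form given by \citet{Feige98}.

\begin{quote}
For every $\delta>0$ there are finite sets $A$ and $\Sigma$ for which it is NP-hard to distinguish instances in which some labeling satisfies all edges from instances in which every labeling satisfies at most a fraction $\delta$ of them.
\end{quote}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:gap}}]
\textbf{Step 1: the channel.}
Let $h\ge2$, $T\ge1$ and $\delta>0$ be constants, to be chosen below. Set $k=|V|$ and $\X=V\times A$. A \emph{block} is a tuple $\beta=(u,v_1,\dots,v_h)$, where $u\in U$ and each $v_j$ is a neighbor of $u$. Repetitions are allowed. An output is a pair $(\beta,\omega)$, where $\omega:\Sigma\to\{1,\dots,h\}$. There are polynomially many outputs.

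Under $\mu$, each $v_j$ is uniform on $V$. The values $\omega(\sigma)$ are uniform, and they are independent of each other and of $\beta$. Define
\[
S_{v,a}:=\bigl\{(\beta,\omega):\ v_j=v\text{ and }\omega(\pi_{vu}(a))=j\text{ for some }j\bigr\}.
\]
For a given output, at most one $j$ qualifies. Each $j$ does so with probability $1/(kh)$, so $\mu(S_{v,a})=1/k$.

\medskip\noindent\textbf{Step 2: completeness.}
Suppose that a labeling satisfies all edges. Then $(\beta,\omega)\in S_{v,a_v}$ if and only if $v=v_j$ for $j=\omega(\sigma_u)$. So the $k$ sets $S_{v,a_v}$ partition $\Y$.

\medskip\noindent\textbf{Step 3: few blocks have clashes.}
Suppose from now on that every labeling satisfies at most a fraction $\delta$ of the edges. Let $p$ be $k$-sparse. Put $w_{v,a}=kp_{v,a}$ and $A_v=\{a:w_{v,a}>0\}$. Say that neighbors $v,v'$ of $u$ \emph{clash} if $\pi_{vu}(A_v)\cap\pi_{v'u}(A_{v'})\ne\emptyset$. A block is \emph{bad} if $v_i$ and $v_j$ clash for some $i\ne j$.

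Consider the following random labeling. Each $v$ receives a uniform label from $A_v$. Each $u$ picks a uniform neighbor $v'$, draws a fresh uniform $a'\in A_{v'}$, and takes the label $\pi_{v'u}(a')$. When a list is empty, the label is arbitrary. If $v$ and $v'$ clash and both lists have size at most $T$, then the edge $vu$ is satisfied with probability at least $T^{-2}$. This includes the case $v=v'$.

Hence two independent neighbors of a uniform $u$ clash, with both lists of size at most $T$, with probability at most $T^2\delta$. The average list size is at most one, so $\Pr(|A_v|>T)\le1/T$. It follows that
\[
\Pr(\beta\text{ is bad})\le h/T+h^2T^2\delta .
\]

\medskip\noindent\textbf{Step 4: the load.}
Within a block,
\[
Z_p=\sum_{j,\sigma}c_{j,\sigma}\,\mathbf 1\{\omega(\sigma)=j\},\qquad c_{j,\sigma}:=\sum_{a:\,\pi_{v_ju}(a)=\sigma}w_{v_j,a}.
\]
If the block is not bad, then each $\sigma$ has $c_{j,\sigma}>0$ for at most one $j$. The nonzero terms are therefore independent.

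Let $\lambda_h=-h\ln(1-1/h)$, which exceeds $1$ and tends to $1$. By concavity of the logarithm, $1-s/h\ge e^{-\lambda_hs/h}$ for $s\in[0,1]$. Also, $w\mapsto1-e^{-tw}$ is subadditive. So in a block that is not bad,
\[
\E[e^{-tZ_p}\mid\beta]=\prod_{j,\sigma}\Bigl(1-\frac{1-e^{-tc_{j,\sigma}}}h\Bigr)\ge e^{-\lambda_hR_\beta},
\qquad R_\beta:=\frac1h\sum_{j}\sum_{a}\bigl(1-e^{-tw_{v_j,a}}\bigr).
\]
At most $k$ of the weights are nonzero, and they sum to $k$. Averaging over all blocks and using concavity,
\[
\E R_\beta=\frac1k\sum_{v,a}\bigl(1-e^{-tw_{v,a}}\bigr)\le1-e^{-t}.
\]
Jensen's inequality now gives
\begin{align*}
\E_\mu e^{-tZ_p}&\ge\exp\bigl(-\lambda_h(1-e^{-t})\bigr)-\Pr(\beta\text{ is bad})\\
&\ge\E e^{-t\Pi}-(\lambda_h-1)-h/T-h^2T^2\delta .
\end{align*}
Choose $h$, then $T$, then $\delta$, so that each of the three error terms is at most $\eta/3$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:hard}}]
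In case (a) of Lemma~\ref{lem:gap}, the uniform distribution on the partition has $Z_p\equiv1$. So $C_k=\ln k$ by \eqref{eq:load}.

In case (b), let $p$ be $k$-sparse. The integrand in \eqref{eq:laplace} is nonnegative and $\E_\mu Z_p=1$. So for every $R>1$,
\[
\E_\mu\varphi(Z_p)\ge\int_{1/R}^R\bigl(\E_\mu e^{-tZ_p}-e^{-t}\bigr)\frac{dt}{t^2}\ge\int_{1/R}^R\bigl(\E e^{-t\Pi}-e^{-t}\bigr)\frac{dt}{t^2}-\eta R .
\]
The last integral increases to $\kappa$ as $R\to\infty$. Choose $R$ and then $\eta$ so that the right side is at least $\kappa-\varepsilon$. Then $C_k\le\ln k-\kappa+\varepsilon$.

An algorithm meeting either bound of Theorem~\ref{thm:alg} with $\kappa-\varepsilon$ would return a value of at least $\ln k-\kappa+\varepsilon$ in case (a). Running it on the instances for $\varepsilon/2$, and evaluating its output to constant precision, would separate the two cases.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:ptas}}]
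With $B=2$, the relative loss in Proposition~\ref{prop:explicit} is $O(1/\ln k)$. It is at most $\varepsilon$ once $k\ge2^{c/\varepsilon}$, for an absolute constant $c$. For smaller $k$, the exhaustive search in the proof of Theorem~\ref{thm:alg} takes time $(L/\varepsilon)^{O(k)}=L^{2^{O(1/\varepsilon)}}$.

For the lower bounds, use Theorem~\ref{thm:hard} with gap $\kappa/2$. It maps a 3SAT formula on $n$ variables to an instance with $L=n^{O(1)}$. A relative error of $\varepsilon=\kappa/(4\ln L)$ is an additive error of at most $\kappa/4$, so it decides satisfiability. For this $\varepsilon$ we have $L^{2^{o(1/\varepsilon)}}=2^{n^{o(1)}}$, and any time polynomial in $L$ and $1/\varepsilon$ is polynomial in $n$.
\end{proof}

\section{Extensions}\label{app:ext}

\subsection{Equiprobable Signaling}

We use three published facts. Let $z\in(0,1)^{\X}$ have sum $k$. Sampford's design draws a set $S$ of size $k$ with probability proportional to
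\begin{equation}\label{eq:sampford}
\Bigl(\sum_{x\in S}(1-z_x)\Bigr)\prod_{x\in S}\frac{z_x}{1-z_x}.
\end{equation}
First, it satisfies $\Pr(x\in S)=z_x$ \citep{Sampford67}. Second, its generating polynomial $g(w)=\E\prod_{x\in S}w_x$ is \emph{stable}, meaning that it has no zero whose coordinates all have positive imaginary part \citep{BJ12}. Third, if a homogeneous polynomial of degree $k$ with nonnegative coefficients is stable, then its $k$th root is concave on the positive orthant \citep{Garding59}.

The tangent plane to $g^{1/k}$ at $(1,\dots,1)$ therefore gives
\begin{equation}\label{eq:garding}
g(w)\le\Bigl(\frac1k\sum_xz_xw_x\Bigr)^k\qquad\text{for all }w>0.
\end{equation}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:uniform}}]
Hardness follows from the proof of Theorem~\ref{thm:hard}. The solution in case (a) is uniform on $k$ distinct inputs, and always $U_k\le C_k$.

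For the algorithm, assume that $k<N$ and that $k$ exceeds a constant depending on $\varepsilon$. The other cases are handled by enumeration and Step 2 of the proof of Lemma~\ref{lem:solve}. Note that $C_k\le kU_k$. Indeed, if $S$ has size $k$ and contains the support of $p$, then $u_S\ge p/k$, so $I(u_S)\ge I(p)/k$.

Take single inputs as bundles, with $m=k$. Let
\[
P=\{\zeta\in\Delta(\X):\zeta_x\le1/k\text{ for all }x\}.
\]
A linear function is maximized over $P$ by sorting. An optimal $u_S$ belongs to $P$, so Lemma~\ref{lem:boot} gives $\max_PF\ge(1-\kappa/(\ln k-1))U_k$.

Run Step 3 of the proof of Lemma~\ref{lem:solve} with $\theta=1/k^2$. It returns $\zeta\in P$ with $F(\zeta)\ge\max_PF-4U_k/k$. This $\zeta$ retains positive weight on the uniform starting point, so $z=k\zeta$ lies in $(0,1)^{\X}$.

Draw $S$ from Sampford's design, so that $\E u_S=\zeta$. Apply \eqref{eq:garding} with $w_x=e^{-tW_x(y)/k}$. It shows that $\E e^{-t\,u_SW(y)}$ is at most the transform in \eqref{eq:transform}. By \eqref{eq:jensen} and \eqref{eq:laplace}, we conclude that $\E I(u_S)\ge F(\zeta)$.

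To remove the randomness, decide the membership of the inputs one at a time. The sum over $S$ of \eqref{eq:sampford} times $\prod_{x\in S}w_x$ is the coefficient of $s^k\xi$ in
\[
\prod_x\Bigl(1+s\,\frac{z_xw_x}{1-z_x}\bigl(1+\xi(1-z_x)\bigr)\Bigr).
\]
Fixing the membership of $x$ keeps one of the two terms in its factor. Thus all conditional means and transforms can be computed in polynomial time, and Step 2 of that proof applies. With error $\theta C_k/N$ in each estimate, the $N$ decisions lose at most $2U_k/k$. We obtain
\[
I(u_S)\ge\Bigl(1-\frac\kappa{\ln k-1}-\frac6k\Bigr)U_k ,
\]
which gives the claim for large $k$.
\end{proof}

\subsection{R\'enyi Capacities}

Here $r\in(0,2]$ and $r\ne1$. Let $\varphi_r(z)=(z^r-1-r(z-1))/(r-1)$. For $r<2$, comparing second derivatives as in \eqref{eq:laplace} gives
\begin{equation}\label{eq:laplace-r}
\varphi_r(z)=\frac r{\Gamma(2-r)}\int_0^\infty\bigl[e^{-tz}-e^{-t}+te^{-t}(z-1)\bigr]\frac{dt}{t^{1+r}} .
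\end{equation}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:renyi}}]
\textbf{Step 1: the program.}
Let $s$ be the sign of $1-r$. Maximizing $I_\alpha$ is the same as maximizing $sG$, and $z\mapsto sz^r$ is concave. The value $G(p)$ lies between $1$ and $\sum_xp_x^r$, by Jensen's inequality and the sub- or superadditivity of $z^r$. Thus $G(p)\in[1/k,k]$ for $k$-sparse $p$. A small inverse polynomial error in $G$ therefore causes only a small error in $I_\alpha$.

Define $F(\zeta)=s\,\E G(\hat p)$, where $\hat p$ is the average of $m=\lfloor k/B\rfloor$ independent bundles. This function is concave. For $r<2$, this follows from \eqref{eq:laplace-r} exactly as in the proof of Lemma~\ref{lem:solve}. For $r=2$, the second moment of a sample mean is a linear function of $\zeta$ plus a nonnegative multiple of the square of another.

On $[0,1]$ we have $|a^r-b^r|\le2|a-b|^{\min(r,1)}$. Hence rounding bundles as in Lemma~\ref{lem:bundle}, with $K$ polynomially large, changes $G$ by an arbitrarily small inverse polynomial. So does rounding the numbers $\sum_xb_xW_x(y)^\alpha$ to a polynomially fine grid. After that rounding, conditional expectations of $G(\hat p)$ can be computed by convolution.

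Steps 3 and 4 of the proof of Lemma~\ref{lem:solve} now apply, with $k$ in place of $C_k$ as the bound on the range. They return a $k$-sparse $p$ with $sG(p)\ge\max F-\theta$, for any inverse polynomial $\theta$.

\medskip\noindent\textbf{Step 2: the loss.}
Let $p^*$ be optimal and let $M=\lceil k/(B-1)\rceil$. By Lemma~\ref{lem:bundle}, $p^*$ is an average of $M$ distributions that are $B$-sparse. Draw $m$ of them uniformly with replacement, and let $n_i$ be the multiplicities.

For each $y$, the sum $\sum_x\hat p_xW_x(y)^\alpha$ equals $\sum_xp^*_xW_x(y)^\alpha$ times a fixed convex combination of the variables $Mn_i/m$. These variables are identically distributed. Concavity of $sz^r$ gives
\[
s\,\E G(\hat p)\ge s\,G(p^*)\,\E[(Mn_1/m)^r].
\]
As $k\to\infty$, the variable $n_1$ converges in distribution to a Poisson variable with mean $1-1/B$, and its third moment stays bounded. So $\E[(Mn_1/m)^r]$ is arbitrarily close to $\E[\Pi^r]$ when $B$, and then $k$, are large. Taking logarithms and dividing by $1-r$ yields $I_\alpha(p)\ge C_{k,\alpha}-\kappa_\alpha-\varepsilon$. Bounded $k$ is handled by exhaustive search on a grid.

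\medskip\noindent\textbf{Step 3: hardness.}
For a covering channel, $G(p)=k^{1-r}\E_\mu[Z_p^r]$. Hence
\[
I_\alpha(p)=\ln k-\frac{\ln\bigl(1+(r-1)\E_\mu\varphi_r(Z_p)\bigr)}{r-1}.
\]
The subtracted term is a continuous increasing function of $\E_\mu\varphi_r(Z_p)\ge0$. It vanishes at zero and equals $\kappa_\alpha$ at $\E\varphi_r(\Pi)$. So case (a) of Lemma~\ref{lem:gap} gives $C_{k,\alpha}=\ln k$.

It remains to show that, in case (b), $\E_\mu\varphi_r(Z_p)\ge\E\varphi_r(\Pi)-o(1)$ as $\eta\to0$, uniformly in $p$. For $r<2$, truncate the integral in \eqref{eq:laplace-r} as in the proof of Theorem~\ref{thm:hard}. For $r=2$, use $z^2\ge2(e^{-tz}-1+tz)/t^2$ to obtain
\[
\E_\mu[Z_p^2]\ge\frac{2\bigl(\E e^{-t\Pi}-1+t-\eta\bigr)}{t^2}.
\]
Choosing $t$ small, and then $\eta$ small, brings the right side arbitrarily close to $\E[\Pi^2]=2$.
\end{proof}

\end{document}
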